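\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Real elliptic solitons and partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real regular elliptic finite-gap potentials with given periods are classified: their spectra correspond bijectively to partitions, with the Lam\'e potentials corresponding to the staircases. The classification is extended to the KP-II equation and applied to find all periodic finite-gap spectra with algebraic band edges.
\end{abstract}

\maketitle

\section{Introduction}

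In 1940 Edward Ince \cite{Ince} discovered an unusual property of the Lam\'e potential. Let $\wp$ be the Weierstrass function of a {\it rectangular} lattice
$$\Lambda=T\Z+iT'\Z,\qquad T,T'>0.$$
A Schr\"odinger operator $L=-\frac{d^2}{dx^2}+u(x)$ with a real $T$-periodic potential has spectral gaps numbered $1,2,3,\dots,$ and usually all of them are open. For
$$u(x)=n(n+1)\,\wp(x+iT'/2)$$
with a positive integer $n$, only the gaps $1,2,\dots,n$ are open.

Grosset and Veselov \cite{GV} studied the densities of states of these operators for all $n$ at once. Following \cite{FV}, they showed that the Korteweg--de Vries (KdV) integrals of the Lam\'e potential, which they called elliptic Faulhaber polynomials, are a deformation of the sums
$$1^{2k-1}+2^{2k-1}+\dots+n^{2k-1}.$$
We will show that the sequence $1,2,\dots,n$ can be replaced in both statements by an arbitrary partition, and that this accounts for all real regular elliptic finite-gap potentials.

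A meromorphic potential $u$ is called {\it finite-gap} if $L$ commutes with a differential operator $A$ of odd order. When the order $2g+1$ is minimal, $A$ can be normalised so that $A^2=-R(L)$ with a monic {\it spectral polynomial} $R$ of degree $2g+1$. We call $u$ {\it real regular} if it is real and has no poles on $\R$. For a real regular periodic potential the finite-gap property means that the spectrum is
\begin{equation}\label{Sigma}
\Sigma=[E_0,E_1]\cup\dots\cup[E_{2g-2},E_{2g-1}]\cup[E_{2g},\infty),
\end{equation}
where $E_0<\dots<E_{2g}$ are the roots of $R$ (see \cite{DMN}). Up to an additive constant, an elliptic finite-gap potential has the form
\begin{equation}\label{ell}
u(x)=2\sum_{k=1}^N\wp(x-x_k),
\end{equation}
where some of the $x_k$ may coincide. We call $N$ the {\it degree}.

The problem of describing these potentials goes back to the beginning of finite-gap theory \cite{DMN,AMM}. Krichever \cite{Kr} related the elliptic solutions of the Kadomtsev--Petviashvili (KP) equation to the Calogero--Moser system. Treibich and Verdier \cite{TV} proved that for given $\Lambda$ and $N$ there are only finitely many spectral polynomials, and showed that the potentials $\sum_{i=0}^3 n_i(n_i+1)\wp(x-\omega_i)$ with poles at the half-periods are finite-gap. Gesztesy and Weikard \cite{GW} characterised the elliptic finite-gap potentials by the absence of monodromy at the poles. The even potentials with one or two additional pairs of poles are counted in \cite{Tr,CWW}.

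These results concern complex potentials, and they do not say which self-adjoint operators occur. For the Treibich--Verdier family the reality of the spectrum was decided by Chen, Kuo, Lin and Takemura \cite{CKLT} and by Chen, Fu and Lin \cite{CFL}. To our knowledge no general answer has been given.

We write a partition of $N\geq1$ as $\lambda=(m_1^{s_1},\dots,m_g^{s_g})$, where $m_1<\dots<m_g$ are its distinct parts and $s_j\geq 1$ are their multiplicities, so that $N=\sum m_js_j$.

\begin{theorem}\label{T1}
For every rectangular lattice $\Lambda$ there is a bijection $\lambda\mapsto\Sigma_\lambda(\Lambda)$ between the partitions of $N$ and the spectra of the real regular finite-gap potentials \eqref{ell} of degree $N$. The open gaps of $\Sigma_\lambda(\Lambda)$ are those with the numbers $m_1,\dots,m_g$. The smooth real periodic potentials with this spectrum form a $g$-dimensional torus, and all of them have the form \eqref{ell}.

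Every non-constant real regular elliptic finite-gap potential has a rectangular period lattice, and so belongs to this list up to a real additive constant.
\end{theorem}

The Lam\'e potential has $n$ gaps and degree $n(n+1)/2$, so its partition is $(1,2,\dots,n)$. Further examples are given in the Appendix. The number of partitions of $N$ grows faster than any power of $N$, so the Treibich--Verdier potentials make up a vanishing proportion of the list.

No other real spectra appear if we allow complex potentials and arbitrary lattices.

\begin{theorem}\label{T2}
Let $u$ be any non-constant elliptic finite-gap potential whose spectral polynomial has only real roots. Then the roots are simple, the period lattice $\Lambda$ of $u$ is rectangular, and the roots are the band edges of $\Sigma_\lambda(\Lambda)+c$ for a partition $\lambda$ and a real $c$. In particular, this holds if $u$ has a real period and the spectrum of $L$ on a pole-free horizontal line is real.
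\end{theorem}

Theorem \ref{T1} is the symmetric case of a classification for the KP-II equation
$$(4u_t+6uu_x-u_{xxx})_x=3u_{yy}.$$
Its theta-functional solutions
\begin{equation}\label{KP}
u=-2\partial_x^2\log\theta(xU+yV+tW+Z)+c
\end{equation}
are built from a compact Riemann surface $\Gamma$ of genus $g\geq1$, a point $P\in\Gamma$ and a local parameter $1/\kappa$ at $P$. By a theorem of Dubrovin and Natanzon \cite{DN}, real regular solutions arise exactly when $\Gamma$ has an antiholomorphic involution $\sigma$ with $g+1$ fixed ovals such that $\sigma P=P$ and $\kappa\circ\sigma=\bar\kappa$. We call such a collection $(\Gamma,\sigma,P,\kappa)$ a {\it real spectral datum}. Here $\kappa$ is taken modulo $O(1/\kappa)$, which amounts to ignoring Galilean transformations.

A datum is called {\it $\Lambda$-elliptic} if the map $x\mapsto xU$ to the Jacobian of $\Gamma$ is $\Lambda$-periodic. All the solutions \eqref{KP} then have the form \eqref{ell} up to a constant, with $x_k=x_k(y,t)$ and the same degree $N$. By a {\it rigged partition} of $N$ we mean a finite multiset of pairs $(m,r)$, with $m$ a positive integer and $r\in\R$, in which the numbers $m$ add up to $N$.

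\begin{theorem}\label{T3}
For every rectangular lattice $\Lambda$, the isomorphism classes of $\Lambda$-elliptic real spectral data of degree $N$ are in bijection with the rigged partitions of $N$. The genus equals the number of distinct pairs $(m,r)$. The data of genus $g$ and degree $N$ form a disjoint union of open cells of dimension $g$, and the number of cells is the coefficient of $z^gq^N$ in
$$\prod_{m=1}^\infty\frac{1-q^m}{1-(1+z)q^m}.$$
\end{theorem}

The KdV case corresponds to all $r$ being zero. Together with transcendence theory, Theorem \ref{T1} also answers a question in which elliptic functions are not mentioned.

\begin{theorem}\label{T4}
The spectra of smooth real periodic potentials that have a finite positive number of gaps and algebraic band edges are exactly the sets $\Sigma_\lambda(\Lambda)+c$, where $\lambda$ is a partition, $\Lambda$ is a rectangular lattice with algebraic invariants $g_2,g_3$, and $c$ is a real algebraic number.
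\end{theorem}

The main new step is a uniformisation theorem for half-planes with parallel slits (Theorem \ref{T5} in section 2). Several of the surrounding ideas are known. Symmetric slit systems are the combs of Marchenko and Ostrovskii \cite{MO}. Grushevsky and Krichever \cite{GK} characterised the Calogero--Moser curves by the integrality of the periods of two real-normalised differentials, and Proposition \ref{per} below is a form of their criterion. Snipes and Ward \cite{SW} constructed symmetric circular slits with prescribed harmonic measures. Our coordinates $r$ resemble the areas by which Kenyon and Okounkov \cite{KO} parametrise Harnack curves. The word ``rigged'' is borrowed from the Bethe ansatz \cite{KKR}.

Theorem \ref{T3} is proved in section 3, and Theorems \ref{T1} and \ref{T2} in section 4. In section 5 we read the partition off the densities of states and the KdV integrals. Theorem \ref{T4} is proved in section 6, and the last section lists some open questions.

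\section{The charges and riggings of parallel slits}

Let $\HH$ be the upper half-plane with coordinate $p=\xi+i\eta$. A {\it slit system} is a union $J$ of pairwise disjoint segments
$$J_j=[\xi_j^-,\xi_j^+]+ih_j,\qquad \xi_j^-<\xi_j^+,\quad h_j>0,\quad j=1,\dots,g.$$
Let $v=v_J$ be the continuous function on $\HH\cup\R$ which vanishes on $\R\cup J$, is harmonic in $\HH\setminus J$, and differs from $\eta$ by a bounded function. By the maximum principle $0<v\leq\eta$ in $\HH\setminus J$, and $v_J\leq v_I$ if $I\subset J$.

The function $v$ is subharmonic in $\HH$, so $\mu=\frac12\Delta v$ is a positive measure on $J$. The Riesz decomposition gives
\begin{equation}\label{riesz}
v(p)=\eta-\int G(p,p')\,d\mu(p'),\qquad G(p,p')=\frac1\pi\log\Big|\frac{p-\bar p'}{p-p'}\Big|.
\end{equation}
The measure $\mu$ has no atoms because its potential is bounded. We call $\mu_j=\mu(J_j)$ the {\it charge} of $J_j$. It is positive, since otherwise $v$ would be harmonic near $J_j$ and would have a minimum there.

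For $p'=\xi'+i\eta'$ put
$$K(p,p')=\frac1{2\pi}\int_0^{\xi-\xi'}\log\frac{t^2+(\eta+\eta')^2}{t^2+(\eta-\eta')^2}\,dt .$$
This kernel is continuous on $\HH\times\HH$ and satisfies
\begin{equation}\label{K}
\partial_\xi K=-\partial_{\xi'}K=G,\qquad |K|\leq\min(\eta,\eta'),
\end{equation}
the bound being the value of the integral over $(0,\infty)$. Define the {\it counting function}
$$C(p)=\xi\eta-\int K(p,p')\,d\mu(p').$$
By \eqref{riesz} and Fubini's theorem,
\begin{equation}\label{dC}
C(\xi_2+i\eta)-C(\xi_1+i\eta)=\int_{\xi_1}^{\xi_2}v(\xi+i\eta)\,d\xi .
\end{equation}
Thus along a horizontal line $C$ is constant on each slit and strictly increasing elsewhere. We define the {\it rigging} $r_j$ of $J_j$ by
$$C|_{J_j}=h_jr_j.$$
The points $r_j+ih_j$ are distinct, and slits of equal height are ordered in the same way as their riggings.

\begin{theorem}\label{T5}
For any distinct points $r_j+ih_j\in\HH$ and any positive numbers $\mu_j$, $j=1,\dots,g$, there is exactly one slit system with heights $h_j$, riggings $r_j$ and charges $\mu_j$. For fixed heights, the correspondence between the end points $\xi_j^\pm$ and the numbers $(\mu_j,r_j)$ is a homeomorphism.
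\end{theorem}

We need three lemmas.

\begin{lemma}\label{uniq}
A slit system is determined by its heights, riggings and charges.
\end{lemma}

\begin{proof}
Let $h$ be one of the heights, and let $M_h(\xi)$ be the $\mu$-measure of the ray $(-\infty,\xi]+ih$. A slit of height $h$ lies in this ray if $hr_j<C(\xi+ih)$, and it misses the ray if $hr_j>C(\xi+ih)$. Hence
\begin{equation}\label{stair}
\sum_{h_j=h,\ hr_j<C(\xi+ih)}\mu_j\ \leq\ M_h(\xi)\ \leq\sum_{h_j=h,\ hr_j\leq C(\xi+ih)}\mu_j .
\end{equation}

Let $\tilde J$ be another system with the same heights, riggings and charges. The functions $n_h=M_h-\tilde M_h$ are continuous and have compact support. If $C<\tilde C$ at the point $\xi+ih$, then the upper bound \eqref{stair} for $M_h(\xi)$ does not exceed the lower bound for $\tilde M_h(\xi)$, so $n_h(\xi)\leq0$. Exchanging the two systems, we see that always
\begin{equation}\label{mono}
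(C-\tilde C)(\xi+ih)\,n_h(\xi)\geq0.
\end{equation}

Let $\nu$ be the signed measure equal to $n_h(\xi)\,d\xi$ on each of the lines $\eta=h$. Integrating by parts with the help of \eqref{K}, we get
$$(C-\tilde C)(p)=-\sum_h\int K(p,\xi'+ih)\,dn_h(\xi')=-\int G(p,p')\,d\nu(p').$$
Now \eqref{mono} gives $\iint G\,d\nu\,d\nu\leq0$. The measure $|\nu|$ has compact support and bounded Green potential, hence finite energy. The Green energy of such a signed measure is positive unless the measure is zero, since it is half the Dirichlet integral of its potential. So $\nu=0$. Therefore $\mu=\tilde\mu$ and $v=\tilde v$, and $J=\tilde J$ is the zero set of this function in $\HH$.
\end{proof}

\begin{lemma}\label{est}
Every slit system satisfies
\begin{equation}\label{est1}
|\xi_j^\pm-r_j|\leq\mu_1+\dots+\mu_g,\qquad \xi_j^+-\xi_j^-\geq2h_je^{-\pi h_j/\mu_j}.
\end{equation}
If $h_k=h_j$ and $J_k$ lies to the left of $J_j$, then
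\begin{equation}\label{est2}
\xi_j^--\xi_k^+\geq r_j-r_k.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from the definition of $C$ and the bound in \eqref{K}. For the second, take $p\in J_j$ in \eqref{riesz} and use $G>0$:
$$h_j\geq\int_{J_j}G(p,p')\,d\mu(p')\geq\frac{\mu_j}{\pi}\log\frac{2h_j}{\xi_j^+-\xi_j^-}.$$
The third follows from \eqref{dC} and $v\leq\eta$.
\end{proof}

\begin{lemma}\label{cont}
For fixed heights, the charges and riggings depend continuously on the end points.
\end{lemma}

\begin{proof}
Suppose that the end points of $J^{(n)}$ converge to those of a slit system $J$. The functions $\eta-v^{(n)}$ are uniformly bounded. Let $v^\infty$ be a locally uniform limit in $\HH\setminus J$ of a subsequence of $v^{(n)}$.

A segment $I\subset J_j$ which does not contain the end points of $J_j$ lies in $J^{(n)}$ for large $n$. Hence $0\leq v^\infty\leq v_I$. So $v^\infty$ tends to zero on $\R\cup J$, except possibly at the end points of the slits. The bounded harmonic function $v^\infty-v_J$ therefore vanishes.

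By bounded convergence $v^{(n)}\to v_J$ in $L^1_{loc}(\HH)$, so the positive measures $\mu^{(n)}$ converge weakly to $\mu$. The slits are disjoint and $K$ is continuous, so the charges and riggings converge.
\end{proof}

{\it Proof of Theorem \ref{T5}.} Fix the heights. Let $\mathcal A\subset\R^{2g}$ be the set of all $(\xi_j^\pm)$ with $\xi_j^-<\xi_j^+$, and with $\xi_k^+<\xi_j^-$ whenever $k<j$ and $h_k=h_j$. Let $\mathcal B\subset\R^{2g}$ be the set of all $(\mu_j,r_j)$ with $\mu_j>0$, and with $r_k<r_j$ for the same pairs $k,j$. Both sets are non-empty, open and convex.

The map $\mathcal A\to\mathcal B$ is injective and continuous by Lemmas \ref{uniq} and \ref{cont}. By invariance of domain it is a homeomorphism onto an open subset. By Lemma \ref{est} the preimage of a compact subset of $\mathcal B$ is compact, so the image is also closed. Hence the image is the whole of $\mathcal B$. Any data as in the theorem belong to such a set $\mathcal B$ after renumbering. \qed

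\section{The elliptic real spectral data}

Let $(\Gamma,\sigma,P,\kappa)$ be a real spectral datum with ovals $a_0,\dots,a_g$, where $P\in a_0$. The ovals divide $\Gamma$ into two planar halves. Let $\Gamma^+$ be the half on which $\im\kappa>0$ near $P$.

The surface obtained by cutting $\Gamma$ along $a_1,\dots,a_g$ is also planar. By the classical parallel slit theorem (see \cite{Ne}), it has a unique conformal map $p=\kappa+O(1/\kappa)$ onto the Riemann sphere with $2g$ horizontal slits. Uniqueness gives $p\circ\sigma=\bar p$. So $p$ maps $\Gamma^+$ onto $\HH\setminus J$ for a slit system $J$, and $a_j$ corresponds to the two banks of $J_j$. Conversely, the Schottky double of $\HH\setminus J$, with $P=\infty$ and $\kappa=p$, is a real spectral datum. Thus {\it real spectral data up to isomorphism are the same as slit systems.} We give them the topology defined by the end points.

Choose disjoint paths in $\Gamma^+$ from $a_0$ to $a_j$, $j=1,\dots,g$. Let $b_j$ be the $j$-th path followed by its reversed mirror image, and orient $a_j$ so that $a_j\cdot b_j=1$. Let $\varphi_j$ be the holomorphic differentials with $\oint_{a_k}\varphi_j=\delta_{jk}$, let $B$ be their matrix of $b$-periods, and put
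$$\theta(Z)=\sum_{n\in\Z^g}\exp(\pi i\,n\cdot Bn+2\pi i\,n\cdot Z).$$
We have $\sigma^*\varphi_j=\bar\varphi_j$, so $B$ is purely imaginary. Poisson summation then shows that $\theta>0$ on $\R^g$. The vector $2\pi iU$ in \eqref{KP} consists of the $b$-periods of the differential which has zero $a$-periods and a single pole, at $P$, with principal part $d\kappa$.

Along with $p$ we use the multivalued function
\begin{equation}\label{w}
w=p-\frac i\pi\int\log\frac{p-\bar p'}{p-p'}\,d\mu(p'),\qquad \im w=v.
\end{equation}
Both $\im p$ and $\im w$ are constant on each oval. So $dp$ and $dw$ extend by reflection to differentials on $\Gamma$ which are real on the ovals. Their only pole is at $P$, with principal part $d\kappa$. Their periods are
\begin{equation}\label{periods}
\oint_{a_j}dp=0,\quad\oint_{b_j}dp=2ih_j,\qquad\oint_{a_j}dw=\pm2\mu_j,\quad\oint_{b_j}dw=0.
\end{equation}
Indeed, $2\mu_j$ is the flux of $v$ around $J_j$. The sign is the same for all $j$.

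Define the {\it period group} of the datum as
$$\Per=\{\omega\in\C:\ \omega U\in\Z^g+B\Z^g\}.$$
By a {\it multiplier} for $\omega\in\C$ we mean a holomorphic function $e_\omega$ without zeros on $\Gamma\setminus P$ such that $e_\omega=e^{\omega\kappa}(1+O(1/\kappa))$ at $P$.

\begin{prop}\label{per}
Let $\omega=\alpha+i\beta$ with real $\alpha,\beta$. Then $\omega\in\Per$ if and only if
$$\alpha h_j\in\pi\Z\quad\text{and}\quad\beta\mu_j\in\pi\Z\quad\text{for all }j.$$
A multiplier exists exactly for these $\omega$, and it equals $e_\omega=\exp(\alpha p+i\beta w)$.
\end{prop}

\begin{proof}
Write $\mathbf h=(h_j)$ and $\boldsymbol\mu=(\mu_j)$. By \eqref{periods}, $U=\mathbf h/\pi$. The differential $dw-dp$ is holomorphic, and comparing its $a$- and $b$-periods gives $B\boldsymbol\mu=\pm i\mathbf h$. The sign is plus because $\im B$ is positive definite and $\boldsymbol\mu\cdot\mathbf h>0$. Therefore
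\begin{equation}\label{omegaU}
\omega U=\frac{\alpha\mathbf h}{\pi}+B\,\frac{\beta\boldsymbol\mu}{\pi},
\end{equation}
which proves the first claim.

If $e_\omega$ is a multiplier, then $d\log e_\omega-\alpha\,dp-i\beta\,dw$ is a holomorphic differential with purely imaginary periods, so it is zero. By \eqref{periods}, the function $\exp(\alpha p+i\beta w)$ is single-valued exactly under the stated conditions.
\end{proof}

In particular, if $\Per$ has rank two then it is a rectangular lattice. A datum is $\Lambda$-elliptic for $\Lambda=T\Z+iT'\Z$ if and only if
\begin{equation}\label{quant}
h_j=\frac{\pi m_j}{T},\qquad\mu_j=\frac{\pi s_j}{T'}
\end{equation}
with positive integers $m_j,s_j$. At this stage the $m_j$ need not be distinct. Let $\bar\wp\in\R$ be the average of $\wp$ over the real period.

\begin{prop}\label{deg}
Assume \eqref{quant} and put $N=\sum m_js_j$. If $f(x)=\theta(xU+Z)$ is not identically zero, then it has $N$ zeros $x_k$ modulo $\Lambda$, and
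$$-2(\log f)''=2\sum_{k=1}^N\wp(x-x_k)-2N\bar\wp.$$
\end{prop}

\begin{proof}
By \eqref{omegaU} we have $TU=(m_j)$ and $iT'U=B(s_j)$. Hence
$$f(x+T)=f(x),\qquad f(x+iT')=\mathrm{const}\cdot e^{-2\pi iNx/T}f(x).$$
The argument principle gives $N$ zeros. The two sides of the formula are elliptic functions with the same principal parts, and both have zero average over the real period.
\end{proof}

{\it Proof of Theorem \ref{T3}.} To a $\Lambda$-elliptic datum we assign the multiset in which the pair $(m_j,r_j)$ occurs $s_j$ times. By Proposition \ref{deg} this is a rigged partition of the degree, and it has $g$ distinct pairs. By Theorem \ref{T5} every rigged partition arises exactly once.

Now fix, for each $m$, the list of the numbers $s_j$ with $m_j=m$, in the order of increasing rigging. The riggings then range over an open convex subset of $\R^g$, and by Theorem \ref{T5} they are global coordinates on the corresponding set of data. The lists are locally constant, by Lemma \ref{cont}. For a given $m$ they are counted by
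$$\sum_{l\geq0}\Big(\frac{zq^m}{1-q^m}\Big)^l=\frac{1-q^m}{1-(1+z)q^m}.$$
Taking the product over $m$ completes the proof. \qed

\section{The elliptic finite-gap potentials}

A set $\Sigma$ of the form \eqref{Sigma} with $g\geq 1$ defines a real spectral datum:
$$\Gamma:\ Y^2=-R(E)=-\prod_{k=0}^{2g}(E-E_k),\qquad\sigma(E,Y)=(\bar E,\bar Y),\qquad\kappa=\sqrt{-E},$$
with $P$ the point at infinity. The oval $a_0$ lies over $(-\infty,E_0]$, and $a_j$ lies over the gap $[E_{2j-1},E_{2j}]$. Two sets give isomorphic data if and only if they differ by a translation. Indeed, a function with a single pole, at $P$, of the form $-\kappa^2+O(1)$ is unique up to a constant.

We use the following standard facts of finite-gap theory (see \cite{DMN,GH}). The finite-gap potentials with spectral polynomial $R$ are given by the Its--Matveev formula
\begin{equation}\label{IM}
u_Z(x)=-2\partial_x^2\log\theta(xU+Z)+c_\Sigma,\qquad Z\in\C^g/(\Z^g+B\Z^g),
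\end{equation}
where the real constant $c_\Sigma$ depends only on $\Sigma$. Different points $Z$ of the Jacobian give different potentials. For $Z\in\R^g/\Z^g$ the potential $u_Z$ is real regular and has spectrum $\Sigma$. Every smooth real periodic potential with spectrum $\Sigma$ is one of these.

Since $u_Z(x+\omega)=u_{Z+\omega U}(x)$, it follows that the group of periods of each $u_Z$ is exactly $\Per$.

\begin{lemma}\label{sym}
For a real spectral datum the following are equivalent:
\begin{enumerate}
\item it comes from a set \eqref{Sigma};
\item each slit is symmetric about the imaginary axis;
\item all the riggings are zero.
\end{enumerate}
In this case the branch points of $E$ are $p=0$, $p=\infty$ and the midpoints of the banks of the slits.
\end{lemma}

\begin{proof}
Assume (1). The hyperelliptic involution $\iota$ preserves each oval and changes the sign of $\kappa$. By the uniqueness of the slit map, $p\circ\iota=-p$. So $\iota\sigma$ preserves $\Gamma^+$ and each oval, and it acts as $p\mapsto-\bar p$. This gives (2).

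Assume (2). The reflection $p\mapsto-\bar p$ extends to an antiholomorphic involution of $\Gamma$ commuting with $\sigma$. Its composition with $\sigma$ is a holomorphic involution which fixes the $2g+2$ points listed in the lemma. By the Riemann--Hurwitz formula the quotient is a sphere. Let $E$ be the coordinate on it with $E=-p^2+O(p^{-2})$ at $P$. Then $E\circ\sigma=\bar E$. The branch points lie on the ovals, so their images are real. This gives (1).

The reflection of a slit system preserves the heights and charges and changes the signs of the riggings. So (2) implies (3). Conversely, if (3) holds, then the heights are distinct, and by Lemma \ref{uniq} the system coincides with its reflection. This gives (2).
\end{proof}

{\it Proof of Theorem \ref{T1}.} By Theorem \ref{T3} and Lemma \ref{sym}, the sets $\Sigma$ with $\Lambda\subset\Per$ and of degree $N$, taken up to translation, correspond bijectively to the rigged partitions of $N$ with zero riggings. These are the ordinary partitions. For such a set Proposition \ref{deg} gives
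\begin{equation}\label{uZ}
u_Z=2\sum_{k=1}^N\wp(x-x_k)+c_\Sigma-2N\bar\wp
\end{equation}
for all $Z$. Exactly one translate of $\Sigma$ has $c_\Sigma=2N\bar\wp$, and we define $\Sigma_\lambda(\Lambda)$ to be this translate. All its potentials have the form \eqref{ell}.

Conversely, let $u$ be a real regular finite-gap potential \eqref{ell}. Then $u=u_Z$ for its spectrum $\Sigma$, so $\Lambda\subset\Per$. Comparing with \eqref{uZ} we see that $\Sigma=\Sigma_\lambda(\Lambda)$ for a unique partition $\lambda$ of $N$.

The Floquet multiplier over the period $T$ is $e_T=e^{Tp}$, and $p(E_0)=0$. Thus $-ip$ is the quasi-momentum. Its real part equals $h_j=\pi m_j/T$ on the $j$-th open gap, so this gap has number $m_j$.

Finally, the period lattice of a non-constant elliptic function which is real on $\R$ is invariant under conjugation, so it contains a real period. If the function is also regular and finite-gap, then it is some $u_Z$. Its period lattice is then $\Per$, which is rectangular by Proposition \ref{per}. \qed

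\medskip

{\it Proof of Theorem \ref{T2}.} Fix a regular point $x_0$ and identify the solutions of $L\psi=E\psi$ with their Cauchy data at $x_0$. The operator $A$ acts on them by a traceless polynomial matrix $\mathbf A(E)$ with $\mathbf A^2=-R$. This matrix never vanishes. Indeed, if $\mathbf A(E_*)=0$, then $A$ is divisible on the right by $L-E_*$, and the quotient is a commuting operator of smaller odd order.

Let $\omega=\alpha+i\beta$ be a period of $u$. The coefficients of $A$ are differential polynomials in $u$, so they have period $\omega$ too. Hence the monodromy matrix along a pole-free path from $x_0$ to $x_0+\omega$ commutes with $\mathbf A(E)$. It therefore equals $D_\omega+S_\omega\mathbf A$ with entire scalar functions $D_\omega(E)$ and $S_\omega(E)$. Its determinant is 1, so
\begin{equation}\label{pell}
D_\omega^2-1=-R\,S_\omega^2.
\end{equation}

Let $\Gamma$ be the normalisation of the curve $Y^2=-R(E)$. Its finite branch points are the roots of $R$ of odd multiplicity. They are real, so $\Gamma$ is a datum as in Lemma \ref{sym}. We allow genus zero here, in which case there are no slits and $p=w=\sqrt{E_0-E}$.

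The eigenvalue $D_\omega+YS_\omega$ of the monodromy is holomorphic and has no zeros on $\Gamma\setminus P$. Near $P$ the corresponding common eigenfunction of $L$ and $A$ has logarithmic derivative $\kappa+O(1/\kappa)$, uniformly on the path, for a suitable sign of $\kappa$. So this eigenvalue is a multiplier $e_\omega$. By Proposition \ref{per}, whose last formula is also valid in genus zero,
$$e_\omega=\exp(\alpha p+i\beta w),\qquad |e_\omega|=\exp(\alpha\xi-\beta v)\ \text{ on the closure of }\Gamma^+.$$

Let $E_*$ be any root of $R$. The hyperelliptic involution exchanges the two halves of $\Gamma$, so some point $Q$ over $E_*$ lies in the closure of $\Gamma^+$. By \eqref{pell}, $e_\omega(Q)=\pm1$ for every period $\omega$. The periods span $\C$ over $\R$, so $\xi(Q)=v(Q)=0$. Thus $Q$ lies on an oval and on the imaginary axis, and it is a branch point of $E$.

The point $Q$ is not an end of a slit, so $dp\neq0$ there. Both $dp$ and $dw$ are real on the oval. If we choose $\omega$ with $\alpha\neq0$, then $d\log e_\omega\neq0$ at $Q$. Hence $D_\omega^2-1=\frac14(e_\omega-e_\omega^{-1})^2$ has a double zero on $\Gamma$, which is a simple zero as a function of $E$. By \eqref{pell} the root $E_*$ is simple.

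So $R$ has simple real roots and $u=u_Z$ for some complex $Z$. Its period lattice is $\Per$, and the proof of Theorem \ref{T1} gives the required description. For the last statement, recall that the spectrum of a complex $T$-periodic potential is $\{E: D_T(E)\in[-1,1]\}$. By \eqref{pell} this set contains all the roots of $R$. \qed

\section{The densities of states and the KdV integrals}

On $\Sigma_\lambda(\Lambda)$ the density of states is $\rho(E)=\frac1\pi|dp/dE|$. The $j$-th band corresponds to the segment from $ih_{j-1}$ to $ih_j$, where $h_0=0$, and the $j$-th gap corresponds to half of the oval $a_j$. With $m_0=0$, formulas \eqref{periods} and \eqref{quant} give
\begin{equation}\label{young}
m_j-m_{j-1}=\frac T\pi\Big|\int_{E_{2j-2}}^{E_{2j-1}}dp\,\Big|,\qquad s_j=\frac{T'}\pi\Big|\int_{E_{2j-1}}^{E_{2j}}dw\,\Big|.
\end{equation}
These numbers are the lengths of the horizontal and vertical steps on the boundary of the Young diagram of $\lambda$. So the bands correspond to the horizontal steps and the gaps to the vertical ones. Transposing the diagram exchanges them.

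\begin{prop}\label{dual}
Let $\lambda'$ be the partition conjugate to $\lambda$. If the band edges of $\Sigma_\lambda(\Lambda)$ are $E_0,\dots,E_{2g}$, then those of $\Sigma_{\lambda'}(i\Lambda)$ are $-E_{2g},\dots,-E_0$.
\end{prop}

\begin{proof}
If $u$ has the form \eqref{ell}, then $-u(ix)$ has this form for the lattice $i\Lambda=T'\Z+iT\Z$. Its spectral polynomial is $-R(-E)$. By Theorem \ref{T2} and \eqref{uZ}, the numbers $-E_k$ are the band edges of $\Sigma_{\lambda^*}(i\Lambda)$ for some partition $\lambda^*$.

The new datum has the same Riemann surface, with $\kappa^*=i\kappa$. The differentials $dp$ and $dw$ are characterised by their principal parts and by having imaginary and real periods respectively. So $dp^*=i\,dw$ and $dw^*=i\,dp$. By \eqref{young}, the successive differences of the parts of $\lambda^*$ are $s_g,\dots,s_1$, and their multiplicities are $m_g-m_{g-1},\dots,m_1-m_0$. Thus $\lambda^*=\lambda'$.
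\end{proof}

We now return to the sums of powers. For a period $\omega$ let
$$I_1(\omega)=\int u\,dx,\quad I_2(\omega)=\int u^2dx,\quad I_3(\omega)=\int(u_x^2+2u^3)\,dx,\ \dots$$
be the KdV integrals from $x_0$ to $x_0+\omega$, normalised as in \cite{GV}. They are the coefficients of the high-energy expansion
\begin{equation}\label{high}
\log e_\omega=\omega\kappa+\sum_{k\geq1}\frac{(-1)^{k-1}I_k(\omega)}{(2\kappa)^{2k-1}}.
\end{equation}
For $\lambda=(1,2,\dots,n)$ they are the values of the elliptic Faulhaber polynomials at $n(n+1)/2$.

\begin{prop}\label{faul}
Fix $\lambda$ and $T$, and shift $\Sigma_\lambda(\Lambda)$ so that $E_0=0$. Then
$$\lim_{T'\to\infty}\Big(I_k(iT')-\frac{iT'}{T}I_k(T)\Big)=\frac{2^{2k}\,i}{2k-1}\Big(\frac\pi T\Big)^{2k-1}\sum_{j=1}^gs_jm_j^{2k-1}.$$
\end{prop}

\begin{proof}
The charges tend to zero and the riggings vanish, so by \eqref{est1} each slit $J_j$ shrinks to the point $ih_j$. The function $\kappa=\sqrt{-E}$ is univalent outside the slits and their mirror images, and $\kappa=p+O(1/p)$. Such functions are uniformly bounded on bounded sets. Any limit is therefore entire, and hence equal to $p$.

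The measure $T'\mu/\pi$ has mass $s_j$ on $J_j$. So by \eqref{w}, uniformly for large $|\kappa|$,
$$\log e_{iT'}-\frac{iT'}{T}\log e_T=iT'(w-p)\ \longrightarrow\ \sum_js_j\log\frac{\kappa+ih_j}{\kappa-ih_j}.$$
It remains to expand in $1/\kappa$ and compare with \eqref{high}.
\end{proof}

{\bf Remark.} Half the length of $J_j$ is the maximum of the Lyapunov exponent in the gap number $m_j$. By \eqref{est1} this maximum lies between
$$\frac{\pi m_j}{T}\exp\Big(-\frac{\pi m_jT'}{s_jT}\Big)\qquad\text{and}\qquad\frac{\pi}{T'}(s_1+\dots+s_g).$$

\section{Application: periodic spectra with algebraic band edges}

We use W\"ustholz's analytic subgroup theorem \cite{Wu} in the following form (see \cite[Chapter 6]{HW}). Let $\mathcal G$ be a connected commutative algebraic group over $\Qb$, and let $X\in\operatorname{Lie}(\mathcal G)\otimes\C$ satisfy $\exp X\in\mathcal G(\Qb)$. Then the smallest $\Qb$-subspace of $\operatorname{Lie}(\mathcal G)$ whose complexification contains $X$ is the Lie algebra of a connected algebraic subgroup defined over $\Qb$.

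\medskip

{\it Proof of Theorem \ref{T4}.} Suppose first that $g_2,g_3$ are algebraic. A potential \eqref{ell} is a rational function on the Weierstrass cubic, and $d/dx$ is a derivation defined over $\Qb$. So the automorphisms of $\C$ over $\Qb$ permute the finite-gap potentials \eqref{ell} of degree $N$, and also their spectral polynomials. By the theorem of Treibich and Verdier \cite{TV} quoted in the Introduction, there are finitely many such polynomials. Their coefficients are therefore algebraic, and so are the band edges of $\Sigma_\lambda(\Lambda)$.

Conversely, let a smooth real potential with period $T_0$ have spectrum \eqref{Sigma} with algebraic $E_k$. The Jacobian $\mathcal G$ of $\Gamma$ is defined over $\Qb$. Its Lie algebra is dual to the $\Qb$-span of the differentials $E^l\,dE/Y$, $0\leq l<g$. By the Riemann bilinear relations, $U$ is, up to sign, the functional $\varphi\mapsto\operatorname{Res}_P\kappa\varphi$. It takes the value $\pm2$ for $l=g-1$ and vanishes for the other $l$. So $U$ is a non-zero vector defined over $\Qb$.

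Since $T_0\in\Per$, we have $\exp(T_0U)=0$. By the analytic subgroup theorem, $U$ spans the Lie algebra of an elliptic curve in $\mathcal G$ defined over $\Qb$. This curve is $\C/\Per$, and its invariant differential $dx$ is defined over $\Qb$ because it is dual to $U$. Hence $\Lambda=\Per$ is a lattice with algebraic invariants. By Theorem \ref{T1} it is rectangular and $\Sigma=\Sigma_\lambda(\Lambda)+c$. The first part of the proof shows that $c$ is algebraic. \qed

\medskip

We also obtain a real version, with a prescribed period, of the density theorem of Colombo, Pirola and Previato \cite{CPP}.

\begin{corollary}
For every $T>0$, the real regular elliptic finite-gap potentials with period $T$ are dense in the real space $L^2(\R/T\Z)$.
\end{corollary}

\begin{proof}
The non-constant $T$-periodic finite-gap potentials are dense \cite{MO2}. Take one of them in the form \eqref{IM} with $Z\in\R^g$. Keep its heights, its zero riggings, the vector $Z$ and the additive constant, and replace its charges by nearby rational multiples of $\pi$. By Theorem \ref{T5} the slits change little, and hence so does $B$. Since $\theta>0$ on $\R^g$, the potential changes little in the uniform norm. The new potential is finite-gap by Lemma \ref{sym}, and it is elliptic with period $T$ by Proposition \ref{per}.
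\end{proof}

\section{Some open questions}

Theorem \ref{T3} concerns smooth spectral curves. Singular curves can give solitons on a finite-gap background, and we have not determined which of these are both elliptic and regular. The KP-I equation also admits real regular solutions for which $\Gamma^+$ has handles, and our method does not cover them.

Theorem \ref{T1} determines $\Sigma_\lambda(\Lambda)$ uniquely, but it gives no closed formula for the band edges. What are their minimal polynomials over $\mathbb Q(g_2,g_3)$, and which partitions are related by analytic continuation in the lattice? Are there natural families of partitions, beyond those coming from the Treibich--Verdier potentials, along which the KdV integrals are polynomial, as they are for the staircases?

Finally, it would be interesting to have analogues of Theorem \ref{T1} for Dirac operators and for Jacobi matrices with elliptic coefficients.

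\section{Appendix}

{\bf The first examples.} The table gives one complex potential \eqref{ell} with the band edges of $\Sigma_\lambda(\Lambda)$. It includes all the partitions of $N\leq4$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
$\lambda$ & open gaps & potential\\ \hline\hline
$(m^s)$ & $m$ & $2\sum_{a=0}^{m-1}\sum_{b=0}^{s-1}\wp(x-aT/m-ibT'/s)$\\ \hline
$(1,2,\dots,n)$ & $1,2,\dots,n$ & $n(n+1)\wp(x)$\\ \hline
$(1,3)$ & $1,3$ & $6\wp(x)+2\wp(x-T/2)$\\ \hline
$(1^2,2)$ & $1,2$ & $6\wp(x)+2\wp(x-iT'/2)$\\ \hline
\end{tabular}
\end{center}

\medskip

Up to a constant, the first potential is the one-gap Lam\'e potential with periods $T/m$ and $iT'/s$. The third is a two-gap Treibich--Verdier potential of degree 4, which is real and regular on the line $\im x=T'/2$. Four of its five band-edge eigenfunctions are antiperiodic, so both parts of its partition are odd. The last row follows from the third by Proposition \ref{dual}.

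\end{document}
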